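\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\eps}{\varepsilon}

\title{Periodic orbits of multi-dimensional outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The outer billiard map around a smooth closed strictly convex hypersurface in
symplectic $2d$-space was known to have one orbit of each odd period and $2d$
orbits of period three. We prove that it has at least $d(p-1)$ orbits of each
odd prime period $p$, and at least two orbits of minimal period $n$ for each
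$n\ge 3$, even or odd. If the $n$-periodic orbits are non-degenerate, there
are at least $2d\lfloor (n-1)/2\rfloor$ of them. The first and the last bounds
are sharp. The proofs use equivariant critical point theory on a space of
polygons of positive symplectic area.

{\it MSC}: Primary 37C83; Secondary 37J46, 58E05
\end{abstract}

\section{\bf Introduction}

Let $M$ be a smooth closed hypersurface in the symplectic space
$(\R^{2d},\omega)$. We assume that $M$ is strictly convex, in the sense that
its second fundamental form is positive definite, and we call the body $K$
bounded by $M$ the table. Each point of $M$ carries an oriented characteristic
line, namely the kernel of $\omega$ on the tangent hyperplane. For a point $w$
outside $K$ there is a unique $m\in M$ such that $m-w$ has the positive
characteristic direction at $m$. The {\it outer billiard map}, also called the
dual or outer symplectic billiard map, is $T(w)=2m-w$. It is a symplectic
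diffeomorphism of the exterior of $K$; see \cite{Ta1,ACT2}.

An orbit of $T$ is called $n$-periodic if its points are fixed by $T^n$, that
is, if its minimal period divides $n$. Let $N_n$ be the number of such orbits.
One always has $N_1=N_2=0$.

In the plane, $T$ is a twist map. Birkhoff's theorem \cite{Bi} then provides
two periodic orbits for each rational rotation number in $(0,1/2)$, so that
$N_n\ge 2\lfloor (n-1)/2\rfloor$. For the usual, inner, billiards in higher
dimensions, lower bounds linear in the period were found by M.~Farber and
S.~Tabachnikov \cite{FT1,FT2}. Their method was developed further in
\cite{Ka,BHTZ} and applied to inner symplectic billiards in \cite{ACT3}.
For outer billiards with $d\ge 2$, the known results are the following two.

\begin{theorem}[\cite{Ta1,ACT1}]
For every odd $n\ge 3$, one has $N_n\ge 1$.
\end{theorem}

\begin{theorem}[\cite{Ta2}]\label{three}
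One has $N_3\ge 2d$.
\end{theorem}

P.~Albers, A.~Chavez Caliz and S.~Tabachnikov expect the number of periodic
orbits to grow linearly with the period, at least generically
\cite[Remark 2.12]{ACT1}; see also the introduction to \cite{ACT2}. For even
$n$, the existence of a single orbit appears to have been open. The generating
function used in the cited papers exists only for odd $n$, and for the outer
billiard correspondence of a curve in $\R^4$ there may be no 4-periodic
orbits \cite{ACT1}.

We answer both questions for strictly convex hypersurfaces. Put
\[
D=2d\left\lfloor \frac{n-1}{2}\right\rfloor .
\]

\begin{theorem}\label{main}
Let $M\subset\R^{2d}$ be a smooth closed strictly convex hypersurface and let
$n\ge 3$.
\begin{enumerate}
\item[(i)] If $n$ is an odd prime or twice a prime, then $N_n\ge D$. In
particular, $N_p\ge d(p-1)$ for every odd prime $p$.
\item[(ii)] For every $n$, one has $N_n\ge D/(2d-1)$. If all $n$-periodic
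orbits are non-degenerate, then $N_n\ge D$.
\item[(iii)] For every $n$, there are at least two orbits of minimal period $n$.
\end{enumerate}
\end{theorem}

Here an $n$-periodic orbit is {\it non-degenerate} if $1$ is not an eigenvalue
of $dT^n$ at its points. (The word has a different meaning in \cite{ACT1}.)
Theorem \ref{three} is the case $n=3$ of (i). The number $D$ cannot be
increased:

\begin{theorem}\label{sharp}
For all $d\ge1$ and $n\ge 3$ there are hypersurfaces, arbitrarily
$C^\infty$-close to the round sphere, that have exactly $D$ $n$-periodic
orbits, all of them non-degenerate.
\end{theorem}

Let $\Pi(t)$ be the number of orbits of minimal period at most $t$.

\begin{corollary}\label{growth}
For every table,
\[
\liminf_{t\to\infty}\frac{\Pi(t)\log t}{t^2}\ge \frac d2,\qquad
\limsup_{t\to\infty}\frac{\Pi(t)}{t^2}\ge \frac{3d}{\pi^2(2d-1)} .
\]
\end{corollary}

For composite $n$, parts (i) and (ii) count the orbits whose minimal period is
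a proper divisor of $n$ as well, as do the bounds in \cite{FT1,FT2}. The
examples of Theorem \ref{sharp} have $d\varphi(n)$ orbits of minimal period
$n$, where $\varphi$ is Euler's function. We do not know whether this is a
lower bound in general. We do not treat the correspondences of non-convex
submanifolds, which are also considered in \cite{ACT1}.

Our plan is that of \cite{FT1,FT2}: periodic orbits are critical orbits of a
symmetric function on a space of cyclic polygons, and a bound linear in $n$ is
read off from the topology of the group action. The use of a free action of
prime order to avoid genericity assumptions follows \cite{Ta2,Ka}. The function
we use differs from the one in \cite{Ta1,Ta2,ACT1}. It is a discrete form of
Clarke's dual action principle for closed characteristics \cite{Cl}, whose
equivariant theory is due to Ekeland and Hofer \cite{EH}. The idea of
excluding iterates by their critical values goes back to \cite{Cl,CE}.

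\section{\bf Spaces of polygons}

Identify $\R^{2d}$ with $\C^d$, so that $\omega(a,b)={\rm Im}\sum\bar a_jb_j$,
and place the origin in the interior of $K$. For $v\neq0$ let $x(v)\in M$ be
the point where the linear function $\omega(\cdot,v)$ attains its maximum on
$K$. Set
\[
h(v)=\omega(x(v),v),\qquad h(0)=0 .
\]
Up to a rotation, $h$ is the support function of $K$. It is convex, positively
homogeneous of degree one, and smooth and positive away from $0$. One has
$dh_v(\eta)=\omega(x(v),\eta)$, and the Hessian $\omega(dx_v\eta,\eta)$ is
positive unless $\eta\in\R v$. The vector $v$ is tangent to $M$ at $x(v)$ and
has the positive characteristic direction. Moreover, $x(v)=x(v')$ if and only
if $v'$ is a positive multiple of $v$. In this notation,
\begin{equation}\label{map}
T(w)=w'\quad\Longleftrightarrow\quad w'\ne w\ \ \mbox{and}\ \
\frac{w+w'}2=x(w'-w).
\end{equation}

Fix $n\ge3$. A polygon is a sequence $z=(z_i)$ of points of $\R^{2d}$ indexed
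by $i\in\Z/n\Z$. Its edges and their midpoints are
\[
v_i=z_{i+1}-z_i,\qquad m_i=\frac{z_i+z_{i+1}}2 .
\]
Let $P$ be the vector space of polygons modulo translations. The cyclic group
$G=\Z_n$ acts on $P$; its generator $g$ is given by $(gz)_i=z_{i+1}$. If $g^q$
fixes the class of $z$, then $z_{i+q}-z_i$ is a constant vector, and this
vector is zero because the polygon is closed.

By a {\it periodic polygon} we mean a polygon $w$ with $T(w_i)=w_{i+1}$ for all
$i$. Thus $N_n$ is the number of $G$-orbits of periodic polygons. In contrast
with inner billiards, reversal of a polygon is not a symmetry of the problem.

Consider two $G$-invariant functions on $P$, the symplectic area and the
$h$-perimeter:
\[
A(z)=\frac12\sum_i\omega(z_i,z_{i+1}),\qquad L(z)=\sum_i h(v_i).
\]
Summation by parts gives the first of the formulas
\begin{equation}\label{diff}
dA_z(\xi)=\sum_i\omega(m_i,\xi_{i+1}-\xi_i),\qquad
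dL_z(\xi)=\sum_i\omega(x(v_i),\xi_{i+1}-\xi_i).
\end{equation}
The second one holds when all $v_i\neq0$, that is, on the cyclic configuration
space of $\R^{2d}$ in the sense of \cite{FT1}. The differences
$\xi_{i+1}-\xi_i$ are subject only to the condition that their sum is zero.
Hence $z$ is critical for $\Psi=A-L$ if and only if $m_i-x(v_i)$ does not
depend on $i$. By (\ref{map}), the critical points of $\Psi$ on this open set
are the classes of periodic polygons, and each critical class contains exactly
one of them.

We shall work with all polygons, including those with vanishing edges, and
smooth the function $L$. The next lemma will show that this creates no extra
critical points.

Call a pair $(z,\lambda)$, where $z$ is a polygon and $\lambda>0$, an
{\it $\eps$-solution} if
\[
\tfrac12\le L(z)\le1,\qquad m_i\in\lambda K\ \mbox{ for all } i,\qquad
m_i=\lambda x(v_i)\ \mbox{ whenever } h(v_i)\ge\eps .
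\]

\begin{lemma}\label{compact}
There is $\eps\in(0,1/(4n)]$ such that every $\eps$-solution satisfies
$\lambda>\eps$ and $h(v_i)>\eps$ for all $i$. The same $\eps$ serves for all
tables whose function $h$ is sufficiently $C^1$-close, on the unit sphere, to
the given one.
\end{lemma}
\noindent
{\bf Proof}. Otherwise there are tables $K_s\to K$, numbers $\eps_s\to0$, and
$\eps_s$-solutions $(z^s,\lambda_s)$ for $K_s$ that violate the conclusion. The
corresponding maps $x_s$ converge uniformly to $x$. Passing to a subsequence,
we may assume that $\lambda_s\to\lambda\in[0,\infty]$ and $v_i^s\to v_i$. Then
$\sum v_i=0$, and not all $v_i$ vanish. If $v_i\neq0$, then
$m_i^s=\lambda_sx_s(v_i^s)$ for large $s$.

Suppose that $\lambda=\infty$. The differences $m_i^s-m_j^s$ are bounded, so
$x(v_i)$ is the same point for all non-zero $v_i$. These vectors are then
positive multiples of one another, which contradicts $\sum v_i=0$.

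Thus $\lambda$ is finite and the polygons $z^s$ are bounded. We may assume that
they converge to a polygon $z$. It satisfies $m_i\in\lambda K$ for all $i$, and
$m_i=\lambda x(v_i)$ whenever $v_i\neq0$.

Suppose that $\lambda=0$. Then $z_{i+1}=-z_i$ for all $i$. Hence $n$ is even
and $v_i=(-1)^iv$ with $v\neq0$. Every polygon with an even number of vertices
satisfies $\sum(-1)^im_i=0$. Therefore $\sum(-1)^ix_s(v_i^s)=0$ for large $s$.
In the limit we obtain $x(v)=x(-v)$, which is false.

So $0<\lambda<\infty$. For large $s$ the conclusion can then fail only because
some edge is short, and hence some $v_j$ is zero. Choose $j$ with $v_j=0$ and
$v_{j+1}\ne0$. On the one hand, $z_{j+1}=m_j\in\lambda K$. On the other hand,
\[
z_{j+1}=\lambda x(v_{j+1})-\tfrac12v_{j+1}
\]
lies on a tangent hyperplane of $\lambda M$ and is not the point of tangency.
This contradicts strict convexity. \proofend

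Fix this $\eps$. Choose a smooth convex function $\chi$ that is constant for
$t\le\eps/2$ and equals $t$ for $t\ge\eps$. Then $0\le\chi'\le1$, and
$t\le\chi(t)\le t+\eps$ for $t\ge0$. The function
\[
L_\eps(z)=\sum_i\chi(h(v_i))
\]
on $P$ is smooth, convex and proper, and $L_\eps(0)<1$. Hence
$S=\{L_\eps=1\}$ is a smooth $G$-invariant sphere that meets each ray from the
origin once, transversally. On $S$ one has
\begin{equation}\label{perim}
\tfrac34\le 1-n\eps\le L\le 1 .
\end{equation}
Our space of polygons is
\[
X=\{z\in S: A(z)>0\}.
\]

\begin{proposition}\label{var}
The map $w\mapsto z=w/L(w)$ is a $G$-equivariant bijection from the set of
periodic polygons to the set of critical points of $A$ on $X$. Each critical
point $z$ satisfies $L(z)=1$ and $A(z)>\eps/2$. Its nullity equals
$\dim\ker(dT^n-{\rm Id})$ at $w_0$, and in particular is at most $2d$.
\end{proposition}
\noindent
{\bf Proof}. Let $z\in X$ be critical, so that $dA_z=\lambda\,(dL_\eps)_z$ for
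some $\lambda$. Put $y_i=\chi'(h(v_i))\,x(v_i)$, with $y_i=0$ if $v_i=0$. Then
$y_i\in K$. As in (\ref{diff}), the vector $m_i-\lambda y_i$ does not depend on
$i$, so there is a unique representative of $z$ with $m_i=\lambda y_i$ for all
$i$. Evaluating both differentials on $z$ gives
\[
2A(z)=\lambda\sum_i\chi'(h(v_i))\,h(v_i).
\]
By (\ref{perim}) some $h(v_i)$ exceeds $\eps$, so the sum is positive and
$\lambda>0$. Thus $(z,\lambda)$ is an $\eps$-solution. By Lemma \ref{compact},
all $h(v_i)$ exceed $\eps$. It follows that $L_\eps=L$ near $z$, that $L(z)=1$
and $2A(z)=\lambda>\eps$, and that $w=z/\lambda$ is a periodic polygon with
$L(w)=1/\lambda$.

Conversely, let $w$ be a periodic polygon, and put $\lambda=1/L(w)$ and
$z=\lambda w$. Then $(z,\lambda)$ is an $\eps$-solution, so again $L_\eps=L$
near $z$. Hence $z\in S$, $dA_z=\lambda\,dL_z$ and $2A(z)=\lambda>0$. The two
constructions are inverse to each other.

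It remains to find the nullity. Let $Q$ be the Hessian of $\Psi$ at $w$. By
homogeneity, $Q$ is also the Hessian of $A-\lambda L$ at $z$. So the Hessian of
$A|_X$ at $z$ is the restriction of $Q$ to the hyperplane $\ker dL_w$. Again by
homogeneity, $Q(w,\xi)=dA_w(\xi)=dL_w(\xi)$. Thus $w$ is $Q$-orthogonal to this
hyperplane and $Q(w,w)\neq0$. Consequently $Q$ and its restriction have the
same kernel.

Let $B_i$ be the differential of the map $x$ at $w_{i+1}-w_i$. By (\ref{diff}),
a class in $P$ lies in $\ker Q$ if and only if it has a representative $\eta$,
necessarily unique, such that
\begin{equation}\label{lin}
\frac{\eta_i+\eta_{i+1}}2=B_i(\eta_{i+1}-\eta_i)\quad\mbox{for all } i .
\end{equation}
This is the linearization of (\ref{map}), so it holds when
$\eta_{i+1}=dT(\eta_i)$. It also determines $\eta_{i+1}$ from $\eta_i$. Indeed,
if $B_iu=u/2$, then $\omega(B_iu,u)=0$. Hence $u$ is parallel to the edge,
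$B_iu=0$, and $u=0$. Therefore the solutions of (\ref{lin}) correspond to the
fixed vectors of $dT^n$. \proofend

Put $f=-A|_X$. For an isolated critical point $z$ with $f(z)=c$, the
{\it critical groups} are
\[
C_j(z)=H_j\big(\{f\le c\},\{f\le c\}\setminus\{z\};\Q\big).
\]
We recall two facts about them, due to Gromoll and Meyer \cite{GM}; see also
\cite[Chapter 8]{MW}.
\begin{enumerate}
\item[(C1)] Suppose that $a<b<0$ are regular values, that $(a,b)$ contains a
single critical value, and that its critical points are finite in number. Then
the inclusions identify $H_j(\{f\le b\},\{f\le a\};\Q)$ with the direct sum of
the groups $C_j(z)$ over these points. These groups are finite-dimensional.
\item[(C2)] If $z$ has Morse index $\iota$ and nullity $\nu$, then either
$C_j(z)\ne0$ for just one $j$, or $C_j(z)=0$ unless $\iota<j<\iota+\nu$. So at
most $\max(1,\nu-1)$ of the critical groups are non-zero.
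\end{enumerate}

Parts (i) and (ii) of Theorem \ref{main} are consequences of the following
statement, which is proved in the next section.

\begin{theorem}\label{top}
Suppose that $f$ has finitely many critical points.
\begin{enumerate}
\item[(a)] If a subgroup $\Gamma\subset G$ of prime order acts freely on $X$,
then $f$ has at least $D$ critical values.
\item[(b)] For each $j=0,1,\dots,D-1$ there is a critical point $z$ with
$C_j(z)\neq0$.
\end{enumerate}
\end{theorem}

To deduce (i) and (ii), we may assume that $N_n$ is finite. If $n=p$, take
$\Gamma=G$. If $n=2p$, take the subgroup generated by $g^2$. A polygon fixed by
$\Gamma$ has period at most two, and hence has zero area. So $\Gamma$ acts
freely on $X$. Different critical values belong to different $G$-orbits, and
(i) follows from (a).

Points of one $G$-orbit have isomorphic critical groups. By (C2) and
Proposition \ref{var}, an orbit accounts for at most $2d-1$ of the degrees in
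(b), and a non-degenerate orbit accounts for at most one. This gives (ii).

\section{\bf Topological computations}

This section contains the proofs of Theorem \ref{top}, of Theorem
\ref{main}(iii), and of Corollary \ref{growth}. By Proposition \ref{var}, the
set
\[
X_0=\{z\in S: A(z)\ge\eps/2\}
\]
is a compact manifold with boundary, and all critical points of $f$ lie in its
interior.

\begin{lemma}\label{sphere}
The spaces $X$ and $X_0$ are $G$-homotopy equivalent to a sphere $S^{D-1}$
with a linear action of $G$. The generator $g$ has no fixed points in $X$.
\end{lemma}
\noindent
{\bf Proof}. Let $\zeta=e^{2\pi\sqrt{-1}/n}$. Each class in $P$ has a unique
representative of the form
\[
z_i=\sum_{k=1}^{n-1}\zeta^{ki}c_k,\qquad c_k\in\C^d .
\]
The generator $g$ multiplies $c_k$ by $\zeta^k$, and
\[
A(z)=\frac n2\sum_{k=1}^{n-1}\sin\frac{2\pi k}n\;|c_k|^2 .
\]
The coefficient is positive exactly when $k<n/2$. The corresponding modes span
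a subspace $P^+$ of real dimension $D$. Shrinking the other modes to zero does
not decrease $A$. This is an equivariant deformation retraction of the cone
$\{A>0\}$ onto $P^+\setminus\{0\}$. Since $X$ is a section of this cone, it is
$G$-homotopy equivalent to the unit sphere of $P^+$.

The function $A:X\to(0,\infty)$ is proper and has no critical values in
$(0,\eps/2]$. Its gradient flow for an invariant metric therefore retracts $X$
equivariantly onto $X_0$. Finally, a polygon fixed by $g$ is constant and has
zero area. \proofend

\noindent
{\bf Proof of Theorem \ref{top}(a)}. Let $r$ be the number of critical values.
Since $D\ge2$, the manifold $X_0/\Gamma$ is connected, so each of its finite
subsets has a neighborhood that is contractible to a point in $X_0/\Gamma$. By
the Lusternik--Schnirelmann theorem, $X_0/\Gamma$ is covered by $r$ open sets,
each contractible to a point in $X_0/\Gamma$. The covering
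$X_0\to X_0/\Gamma$ is trivial over each of them. These trivializations and a
partition of unity define a $\Gamma$-map from $X_0$ to the join of $r$ copies
of $\Gamma$, which is a free $\Gamma$-complex of dimension $r-1$.

By Dold's theorem \cite{Do}, there is no $\Gamma$-map from a $k$-connected
space to a free $\Gamma$-complex of dimension at most $k$. By Lemma
\ref{sphere}, $X_0$ is $(D-2)$-connected. Hence $r\ge D$. \proofend

For general $n$ there need not be a subgroup acting freely. Part (b) uses only
the fact that $g$ has no fixed points. Its proof is a form of the Morse
lacunary argument, with Lefschetz numbers in place of Euler characteristics.

\bigskip\noindent
{\bf Proof of Theorem \ref{top}(b)}. For $j=0$, take a minimum point of $f$.
Let $1\le j\le D-1$, and suppose that $C_j(z)=0$ for every critical point $z$.
Choose sublevel sets at regular values,
\[
\emptyset=F_0\subset F_1\subset\dots\subset F_r=X_0,
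\]
so that each step passes exactly one critical value. They are $G$-invariant.
All homology below has rational coefficients. For an invariant pair $(Y,Y')$
put
\[
\Lambda(Y,Y')=\sum_{i=0}^{j-1}(-1)^i\,
{\rm tr}\big(g\,|\,H_i(Y,Y')\big),\qquad \Lambda(Y)=\Lambda(Y,\emptyset).
\]

By (C1), $H_i(F_s,F_{s-1})$ is a direct sum of critical groups. The map $g$
permutes the summands in the same way as it permutes the critical points, and
it fixes none of these points. So its trace is zero, and
$\Lambda(F_s,F_{s-1})=0$.

By assumption $H_j(F_s,F_{s-1})=0$. We thus have an exact sequence of
$G$-modules
\[
0\to H_{j-1}(F_{s-1})\to H_{j-1}(F_s)\to H_{j-1}(F_s,F_{s-1})\to\dots\to
H_0(F_s,F_{s-1})\to0 .
\]
It gives $\Lambda(F_s)=\Lambda(F_{s-1})+\Lambda(F_s,F_{s-1})$, and by induction
$\Lambda(X_0)=0$. But $X_0$ has the homology of $S^{D-1}$ and $j-1<D-1$. So
only $H_0$ contributes to $\Lambda(X_0)$, and $\Lambda(X_0)=1$. This is a
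contradiction. \proofend

\noindent
{\bf Proof of Theorem \ref{main}(iii)}. The case $n=3$ follows from (i), so let
$n\ge4$. Let $a$ be the maximum of $A$ over the $(n-1)$-gons with $L=1$. Then
$a>0$. Repeating a vertex changes neither $A$ nor $L$, so $A\le aL^2$ for every
polygon with at most $n-1$ vertices.

Suppose that a critical point $z$ is a $q$-gon $y$ traversed $k\ge2$ times.
Then $L(y)=1/k$, and
\[
A(z)=kA(y)\le a/k\le a/2 .
\]
Therefore every critical point in $Y=\{z\in X:A(z)>a/2\}$ represents an orbit
of minimal period $n$.

Now let $(y_1,\dots,y_{n-1})$ be an $(n-1)$-gon with $L=1$ and $A=a$, and
consider the $n$-gon
\[
z^0=(y_1,y_1,y_2,\dots,y_{n-1}).
\]
Slide its second vertex along the segment from $y_1$ to $y_2$, then its third
vertex from $y_2$ to $y_3$, and so on. At the last step, slide the $n$th vertex
from $y_{n-1}$ to $y_1$. We arrive at $(y_1,\dots,y_{n-1},y_1)=gz^0$, and $A$
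and $L$ stay constant along the way. Project this path radially to $S$. By
(\ref{perim}), the projected path satisfies $A\ge(3/4)^2a>a/2$. So it lies in a
connected component $Y_0$ of $Y$, and $gY_0=Y_0$.

The sets $Y_0\cap\{A\ge b\}$ with $b>a/2$ are compact. Hence $A$ attains its
maximum on $Y_0$ at some point $z^*$. Suppose that the only critical points in
$Y_0$ are the $n$ distinct points $g^iz^*$. Every upward gradient trajectory in
$Y_0$ converges to one of them. They are isolated critical points and strict
local maxima, so their basins of attraction are open. This splits the connected
set $Y_0$ into $n$ disjoint non-empty open sets, which is impossible. Hence
$Y_0$ contains a second critical $G$-orbit. \proofend

\noindent
{\bf Proof of Corollary \ref{growth}}. We may assume that $\Pi(t)$ is finite
for all $t$. By (i), $\Pi(t)\ge d\sum(p-1)$, where the sum is over the odd
primes $p\le t$. The prime number theorem gives the first inequality.

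For the second, suppose that $\Pi(t)\le ct^2+C$ for all $t\ge1$. By (ii),
\[
\frac{d}{2d-1}\cdot\frac{t^2}2-O(t)\le\sum_{n\le t}N_n=\sum_{k\le t}\Pi(t/k)
\le\frac{\pi^2}6\,ct^2+Ct .
\]
Thus $c\ge 3d/(\pi^2(2d-1))$. \proofend

\section{\bf Perturbations of the sphere}

It remains to prove Theorem \ref{sharp}. We use twice the following standard
consequence of the implicit function theorem. Let $\Sigma$ be a compact
critical manifold of a function $F$, non-degenerate in the sense of Bott. Let
$\Phi_s\to\Phi$ in $C^\infty$ as $s\to0$, and suppose that $\Phi|_\Sigma$ is a
Morse function. Then, for small $s\ne0$, the function $F+s\Phi_s$ has exactly
one critical point near each critical point of $\Phi|_\Sigma$. These points are
non-degenerate, and there are no other critical points near $\Sigma$.

For the unit ball one has $h(v)=|v|$, and (\ref{map}) gives
\[
T(w)=e^{\sqrt{-1}\,\theta(|w|)}\,w,\qquad \theta(r)=2\arccos(1/r)\in(0,\pi).
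\]
The fixed points of $T^n$ form the spheres $|w|=1/\cos(\pi k/n)$ with
$1\le k<n/2$. Since $\theta'>0$, the kernel of $dT^n-{\rm Id}$ at such a point
is the tangent space of its sphere. By the computation of $\ker Q$ in
Proposition \ref{var}, the critical set of $\Psi$ consists of
$\lfloor(n-1)/2\rfloor$ non-degenerate manifolds $\Sigma_k\cong S^{2d-1}$. The
polygons of $\Sigma_k$ have edges
\[
v_i=\rho_k\,\zeta^{ki}\xi,\qquad \xi\in S^{2d-1}\subset\C^d,
\]
with a constant $\rho_k>0$. The generator $g$ acts by $\xi\mapsto\zeta^k\xi$.

For a small $\tau>0$ define a function on $S^{2d-1}$ by
\[
\psi(\xi)=\sum_{j=1}^d\Big(j\,|\xi_j|^2+
\sum_{r=3}^n\tau^r\,{\rm Re}\,\xi_j^{\,r}\Big).
\]
For small $s$, the function
\[
h_s(v)=|v|\,\big(1+s\,\psi(v/|v|)\big)
\]
defines a smooth strictly convex table $K_s$. The corresponding function
$\Psi_s$ is
\[
\Psi_s=\Psi-s\sum_i|v_i|\,\psi(v_i/|v_i|).
\]

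Let $q$ be the order of $\zeta^k$; then $3\le q\le n$. On $\Sigma_k$ the last
sum equals $n\rho_k\psi_k(\xi)$, where $\psi_k$ is the average of $\psi$ over
the $q$th roots of unity. Averaging removes the terms with $r$ not divisible by
$q$. So
\[
\psi_k(\xi)=\sum_j j\,|\xi_j|^2+
\tau^q\Big(\sum_j{\rm Re}\,\xi_j^{\,q}+O(\tau)\Big).
\]
The critical set of $\sum j|\xi_j|^2$ consists of the $d$ coordinate circles,
and they are non-degenerate. On each of them $\sum{\rm Re}\,\xi_j^{\,q}$ is a
Morse function with $2q$ critical points. Fix $\tau$ so small that, for every
$k$, the function $\psi_k$ is Morse with exactly $2dq$ critical points. These
form $2d$ orbits of $G$, each of size $q$. Hence, for small $s\ne0$, the table
$K_s$ has exactly $2d$ $n$-periodic orbits near $\Sigma_k$. They are
non-degenerate and have minimal period $q$.

There are no other $n$-periodic orbits. Indeed, let $w$ be a periodic polygon
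for $K_s$, and put $\lambda=1/L(w)$, where $L$ is formed with $h_s$. By Lemma
\ref{compact}, applied uniformly in $s$, the number $\lambda$ and the edges of
$\lambda w$ are bounded away from zero. Also $\lambda=2A(\lambda w)$ is bounded
above, since the edges of $\lambda w$ are bounded. So the edges of $w$ are
bounded above and bounded away from zero, uniformly in $s$. As $s\to0$, such
polygons can accumulate only at periodic polygons of the ball.

Thus $N_n=2d\lfloor(n-1)/2\rfloor=D$ for the table $K_s$, and Theorem
\ref{sharp} is proved. \proofend

\end{document}
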